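\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\vol}{vol}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mcal}{\mathcal}
\newcommand{\step}[1]{\par\medskip\noindent{\em Step #1.\/}}

\title{A short proof of the finite generation of adjoint rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

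\begin{document}

\begin{abstract}
We give a short proof that the log canonical ring of a projective klt pair is finitely generated. The main point is that a restricted adjoint ring is spanned by monomials in finitely many sections, and that these monomials can be factored by the pigeonhole principle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the following theorem.

\begin{thm}\label{thm:can}
If $(X,\Delta)$ is a complex projective klt pair with rational boundary, then the algebra
$$R(X,K_X+\Delta)=\bigoplus_{m\geq0}H^0\big(X,\lfloor m(K_X+\Delta)\rfloor\big)$$
is finitely generated.
\end{thm}

We follow the plan of Lazi\'c \cite{Laz09}. One enlarges the ring to a ring graded by a monoid of higher rank, restricts it to suitable divisors $S$, proves by induction on the dimension that the restricted algebras are finitely generated, and recovers generators on $X$. The last step is short. The length of the existing proofs of this kind comes from two other places.

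The first is the restricted algebra. The extension theorem of Hacon and M\textsuperscript{c}Kernan identifies each of its graded pieces with a complete adjoint linear system on $S$, but the boundary of that system depends on the degree. The known proofs pass to a limiting boundary and show that it is rational and varies piecewise linearly. We never form this limit. By induction, all the systems in question are spanned by monomials $g^a=g_1^{a_1}\cdots g_r^{a_r}$ in a fixed finite set of sections on $S$. One application of Kawamata--Viehweg vanishing shows that if $g^a$ lifts to $X$, then so does $g^b$ for every lattice point $b$ within a fixed small distance of the ray $\R_+a$. By the pigeonhole principle, every long vector $a$ is a sum of two such points. So the restricted algebra is generated in bounded degree.

The second is the proof that the pseudo-effective adjoint divisors form a rational polyhedral cone spanned by divisors with sections. We deduce this from the finite generation of restricted algebras. It turns out to be enough to move along one segment at a time, so only convexity is needed.

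The induction proves the following statement, from which Theorem \ref{thm:can} follows.

\begin{thm}\label{thm:adj}
Let $X$ be a normal complex projective variety. For $i=1,\dots,\ell$, let $(X,\Delta_i)$ be a klt pair with rational boundary, $A_i$ an ample $\Q$-divisor, and $k_i$ a positive rational number such that $D_i=k_i(K_X+\Delta_i+A_i)$ is Cartier. Then the algebra
$$R(X;D_1,\dots,D_\ell)=\bigoplus_{v\in\N^\ell}H^0\big(X,v_1D_1+\dots+v_\ell D_\ell\big)$$
is finitely generated.
\end{thm}

This contains \cite[Theorem 1.2]{Laz09}, where $A_i=A$ and the klt condition is imposed on $(X,\Delta_i+A)$: use the boundaries $\Delta_i+(1-\varepsilon)A$ and the ample divisor $\varepsilon A$ for a small rational $\varepsilon>0$.

Both theorems are due to Birkar, Cascini, Hacon and M\textsuperscript{c}Kernan \cite{BCHM,HM10}, who used the Minimal Model Program. Siu announced an analytic proof for varieties of general type \cite{Siu06}. The direct proof of \cite{Laz09} was streamlined by Cascini and Lazi\'c in \cite{CL12}, which is the simplest earlier proof we know and the closest to ours.

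Besides resolution of singularities and textbook facts, we use three results, all stated in \S\ref{sec:notation}. Theorem \ref{thm:adj} needs Kawamata--Viehweg vanishing and two basic properties of Nakayama's $\sigma$-decomposition. The theorem of Fujino and Mori enters only at the very end, exactly as in \cite{BCHM,Laz09,CL12}, to reduce Theorem \ref{thm:can} to the case where $K_X+\Delta$ is big. Everything else is proved here, including the extension theorem. The appendix compares the proof with its predecessors and records which ideas are borrowed.

\section{Notation and conventions}\label{sec:notation}

All varieties are normal and projective over $\C$, and $0\in\N$. A \emph{divisor} has integer coefficients, unless it is called a $\Q$-divisor or an $\R$-divisor. We write $[D]$ for the class of $D$ in the real vector space $N^1(X)$, on which we fix a norm. The coefficientwise minimum of $D$ and $D'$ is $D\wedge D'$, and $D=D^+-D^-$ is the decomposition into effective parts without common components. We say that $D$ \emph{avoids} a prime divisor $S$ if $\mult_SD=0$. A $\Q$-divisor is \emph{mobile} if some multiple of it has a non-empty linear system without fixed components. We abbreviate ``simple normal crossings'' to snc. Given $D_1,\dots,D_\ell$ and $v\in\R^\ell$, we set
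$$D(v)=v_1D_1+\dots+v_\ell D_\ell.$$

\medskip\noindent{\bf Pairs.}
Our reference is \cite{KM98}. Boundaries are effective, and for a birational morphism $f\colon Y\to X$ we take $f_*K_Y=K_X$. Log resolutions $f\colon Y\to X$ are composites of blowups whose centres lie over subsets of codimension at least two in $X$. Hence there is an exceptional divisor $E\geq0$ such that, for each ample $A$, the $\R$-divisor $f^*A-\delta E$ is ample for $0<\delta\ll1$.

The following facts about a smooth variety $X$ are visible on a log resolution. The klt boundaries on $X$ form a convex set. If $(X,\Delta)$ is klt, then so is $(X,\Delta+\varepsilon W)$ for $W\geq0$ and $0<\varepsilon\ll1$. So is $(X,\Delta+cM)$, if $0\leq c<1$ and $M$ is a general member of a basepoint free linear system.

\begin{dfn}
An $\R$-divisor $D$ on a smooth variety $X$ is \emph{adjoint} if $D=k(K_X+\Delta+A)$, where $k\in\R_{>0}$, the pair $(X,\Delta)$ is klt, and $A$ is an ample $\R$-divisor.
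\end{dfn}

This condition depends only on $[D]$, and it is preserved by positive linear combinations. If $D$ is a $\Q$-divisor, then $k$, $\Delta$ and $A$ can be taken rational: a small change of $k$ and $\Delta$ is absorbed by $A$.

\medskip\noindent{\bf Quoted results.}
The first is Kawamata--Viehweg vanishing \cite[Theorem 2.64]{KM98}.

\begin{thm}\label{thm:kv}
Let $L$ be a divisor on a smooth variety $Y$. If $L-K_Y-B$ is nef and big for some $\Q$-divisor $B$ with snc support and coefficients in $[0,1)$, then $H^i(Y,L)=0$ for $i>0$.
\end{thm}

The second is all we need about the $\sigma$-decomposition \cite[\S III.1]{Nak04}. It concerns arbitrary pseudo-effective classes.

\begin{thm}\label{thm:nak}
Let $X$ be smooth. To each pseudo-effective class $\xi\in N^1(X)$ one can attach an effective $\R$-divisor $N_\sigma(\xi)$ so that:
\begin{enumerate}
\item $\xi-[N_\sigma(\xi)]$ is a limit of classes of mobile $\Q$-divisors;
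\item for each prime divisor $P$, the function $\mult_PN_\sigma(\xi)$ is lower semicontinuous on the pseudo-effective cone.
\end{enumerate}
\end{thm}

The third is \cite[Theorem 5.2]{FM00}. A \emph{truncation} of $\bigoplus_mR_m$ is a subring $\bigoplus_mR_{em}$ with $e\geq1$.

\begin{thm}\label{thm:fm}
Let $(X,\Delta)$ be a klt pair with rational boundary and $\kappa(X,K_X+\Delta)\geq0$. Then there is a klt pair $(X',\Delta')$ with rational boundary such that $K_{X'}+\Delta'$ is big, and the rings $R(X,K_X+\Delta)$ and $R(X',K_{X'}+\Delta')$ have isomorphic truncations.
\end{thm}

\section{Outline of the induction}

For a smooth prime divisor $S$ on a smooth variety $X$, let $\res_SR(X;D_1,\dots,D_\ell)$ be the image of $R(X;D_1,\dots,D_\ell)$ in $\bigoplus_vH^0(S,D(v)_{|S})$. The induction involves three statements.

\begin{thmA}
If $D_1,\dots,D_\ell$ are adjoint divisors on a smooth variety $X$, then the ring $R(X;D_1,\dots,D_\ell)$ is finitely generated.
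\end{thmA}

\begin{thmB}
Let $S+F$ be a reduced snc divisor on a smooth variety $X$, with $S$ prime. For $i=1,\dots,\ell$, let $D_i=k_i(K_X+S+B_i+A_i)$ be a divisor, where $k_i\in\R_{>0}$, and $B_i$ and $A_i$ are $\R$-divisors with $0\leq B_i\leq F$ and $A_i$ ample. Then $\res_SR(X;D_1,\dots,D_\ell)$ is finitely generated.
\end{thmB}

\begin{thmC}
If $D_1,\dots,D_\ell$ are adjoint divisors on a smooth variety $X$, then the cone
$$\mcal E=\{v\in\R_+^\ell:D(v)\text{ is pseudo-effective}\}$$
is spanned by finitely many vectors $v\in\N^\ell$ with $|D(v)|\neq\emptyset$.
\end{thmC}

A subscript indicates the dimension of $X$. Theorem A$_0$ holds because the ring is then a polynomial ring. For $n\geq1$ we prove
$$\mathrm A_{n-1}\Longrightarrow\mathrm B_n\quad(\S\ref{sec:restrict}),\qquad
\mathrm B_n\Longrightarrow\mathrm C_n\quad(\S\S\ref{sec:base}\text{--}\ref{sec:psef}),\qquad
\mathrm B_n+\mathrm C_n\Longrightarrow\mathrm A_n\quad(\S\ref{sec:fg}).$$
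Sections \ref{sec:algebras} and \ref{sec:dirichlet} contain three elementary lemmas.

\section{Multigraded algebras}\label{sec:algebras}

Each of our rings is an $\N^\ell$-graded $\C$-subalgebra of $K[t_1,\dots,t_\ell]$, where $K$ is the function field of a variety. Recall Gordan's lemma: the lattice points of a rational polyhedral cone form a finitely generated monoid. Both lemmas of this section are standard.

\begin{lem}\label{lem:veronese}
Let $R=\bigoplus_{v\in\N^\ell}R_v$ be such an algebra, let $v_1,\dots,v_q\in\N^\ell$, and set $R'=\bigoplus_{w\in\N^q}R_{w_1v_1+\dots+w_qv_q}$.
\begin{enumerate}
\item If $R$ is finitely generated, then so is $R'$.
\item The converse holds if every $v$ with $R_v\neq0$ lies in $\sum\R_+v_i$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take homogeneous generators of $R$, of degrees $d_1,\dots,d_r$. The monoid
$$\Big\{(a,w)\in\N^r\times\N^q:\sum a_jd_j=\sum w_iv_i\Big\}$$
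is finitely generated by Gordan's lemma, and its monoid algebra surjects onto $R'$.

(2) The image $R''$ of $R'$ in $R$ contains a power of each homogeneous element, so the domain $R$ is integral over $R''$. The extension of fraction fields is finite, as both are subfields of the finitely generated field $K(t_1,\dots,t_\ell)$. By finiteness of integral closure, $R$ is a finite $R''$-module.
\end{proof}

\begin{rem}\label{rem:replace}
In proving that $R(X;D_1,\dots,D_\ell)$ or its restriction to $S$ is finitely generated, we may thus replace the $D_i$ by positive multiples. We may also replace them by linearly equivalent divisors. Finally, if $f\colon Y\to X$ is birational and $E_i\geq0$ are exceptional divisors, we may replace $D_i$ by $f^*D_i+E_i$ and $S$ by its strict transform. The last two operations do not change the rings.
\end{rem}

\begin{lem}\label{lem:resolve}
Let $D=k(K_X+\Delta+A)$, where $k>0$, $\Delta$ and $A$ are rational, $(X,\Delta)$ is klt and $A$ is ample. Let $f\colon Y\to X$ be a log resolution of $(X,\Delta)$. Then there is an exceptional $\Q$-divisor $E'\geq0$ such that
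$$f^*D+E'=k(K_Y+B+A'),$$
where $A'$ is an ample $\Q$-divisor, and $B$ has coefficients in $[0,1)$ and is supported on $\Exc f\cup\Supp f_*^{-1}\Delta$.
\end{lem}
\begin{proof}
Write $K_Y+\Gamma=f^*(K_X+\Delta)$. Choose a small exceptional $\Q$-divisor $E\geq0$ such that $A'=f^*A-E$ is ample, and set $B=\Gamma^++E$ and $E'=k\Gamma^-$.
\end{proof}

\section{Dirichlet's principle}\label{sec:dirichlet}

The following lemma is the only Diophantine approximation in the paper. We use the sup-norm on $\R^r$.

\begin{lem}\label{lem:split}
Let $q$ be a positive integer and let $a\in\N^r$ satisfy $\|a\|>q^r$. Then there are non-zero $b,c\in\N^r$ and a rational number $t\in(0,1)$ such that
$$a=b+c\qquad\text{and}\qquad\|b-ta\|=\|c-(1-t)a\|<1/q.$$
\end{lem}
\begin{proof}
Set $m=\|a\|$, and cut $[0,1)^r$ into $q^r$ half-open cubes of side $1/q$. Two of the points $ia/m$ with $0\leq i\leq q^r$ have fractional parts in the same cube. Their difference gives an integer $j$ with $1\leq j\leq q^r<m$ and a point $b\in\Z^r$ with $\|b-ja/m\|<1/q$. Set $t=j/m$ and $c=a-b$. The coordinates of $b$ and $c$ are integers greater than $-1$, so $b,c\in\N^r$. If $a_i=m$, then $b_i=j>0$ and $c_i=m-j>0$.
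\end{proof}

\section{Restricting to a divisor}\label{sec:restrict}

In this section $X$ is smooth and $S\subset X$ is a smooth prime divisor. For a divisor $L$ on $X$, we say that $\Sigma\in|L_{|S}|$ \emph{lifts} if $\Sigma=U_{|S}$ for some $U\in|L|$ avoiding $S$. We then also say that the sections defining $\Sigma$ lift. All our lifting results come from the next lemma, which is taken from \cite[\S3]{CL12}.

\begin{lem}\label{lem:basic}
Let $L$ be a divisor on $X$, and let $\Gamma\geq0$ be a $\Q$-divisor avoiding $S$ such that $L-(K_X+S+\Gamma)$ is ample. Let $\Sigma\in|L_{|S}|$. If $\Gamma_{|S}\leq\Sigma+\Omega$ for some klt pair $(S,\Omega)$, then $\Sigma$ lifts.
\end{lem}
\begin{proof}
Let $f\colon Y\to X$ be a log resolution of $(X,S+\Gamma)$, let $S'=f_*^{-1}S$, and let $g\colon S'\to S$ be the induced map. Write $K_Y+S'+\Gamma'=f^*(K_X+S+\Gamma)$ and set $L'=f^*L-\lfloor\Gamma'\rfloor$. Then $L'-S'-K_Y-\{\Gamma'\}$ is nef and big. By Theorem \ref{thm:kv} we have $H^1(Y,L'-S')=0$, so every member of $|L'_{|S'}|$ lifts.

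By adjunction, $K_{S'}+\Gamma'_{|S'}=g^*(K_S+\Gamma_{|S})$. As $\Gamma_{|S}-\Sigma\leq\Omega$ and $(S,\Omega)$ is klt, the coefficients of $\Gamma'_{|S'}-g^*\Sigma$ are less than $1$. Hence $g^*\Sigma-\lfloor\Gamma'\rfloor_{|S'}$ is effective, and it equals $U'_{|S'}$ for some $U'\in|L'|$. The divisor $U'+\lfloor\Gamma'\rfloor\sim f^*L$ is the pullback of $U=f_*U'+\lfloor\Gamma\rfloor\in|L|$, and $U_{|S}=\Sigma$.
\end{proof}

\begin{dfn}
A divisor $L$ is \emph{$S$-adjoint} if $L=k(K_X+S+\Delta+A)$, where $k\geq1$ is rational, $A$ is an ample $\Q$-divisor, and $\Delta\geq0$ is a $\Q$-divisor avoiding $S$ such that $(S,\Delta_{|S})$ is klt.
\end{dfn}

By convexity, a sum of $S$-adjoint divisors is $S$-adjoint. The next lemma says that for such divisors, a section which nearly lifts does lift. What matters is that the permitted error does not depend on the degree.

\begin{lem}\label{lem:near}
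Let $D_1,\dots,D_\ell$ be $S$-adjoint divisors and let $W\geq0$ be a divisor on $S$. There is $\varepsilon>0$ with the following property. Let $L=D(v)$ with $0\neq v\in\N^\ell$, and let $\Sigma\in|L_{|S}|$. If some $\Q$-divisor $G\geq0$ avoiding $S$ satisfies
$$\big\|[L]-[G]\big\|\leq\varepsilon\qquad\text{and}\qquad G_{|S}\leq\Sigma+\varepsilon W,$$
then $\Sigma$ lifts.
\end{lem}
\begin{proof}
Write $D_i=k_i(K_X+S+\Delta_i+A_i)$ as in the definition. Choose $\varepsilon$ so that, for every $i$, the pair $(S,\Delta_{i|S}+\varepsilon W)$ is klt and $[A_i]+\xi$ is ample whenever $\|\xi\|\leq\varepsilon$. We have $L=k(K_X+S+\Delta+A)$, where $k=\sum v_ik_i\geq1$ and $(\Delta,A)$ is a convex combination of the $(\Delta_i,A_i)$. Set $\Gamma=\Delta+\frac{k-1}{k}G$. Then
$$L-(K_X+S+\Gamma)=A+\tfrac{k-1}{k}(L-G)$$
is ample, and $\Gamma_{|S}\leq\Sigma+(\Delta_{|S}+\varepsilon W)$. So Lemma \ref{lem:basic} applies.
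\end{proof}

We need only the simplest form of the extension theorem of Hacon and M\textsuperscript{c}Kernan \cite{HM10}. The proof is Siu's induction \cite{Siu98}, carried out with Lemma \ref{lem:basic} as in \cite[\S3]{CL12}.

\begin{thm}\label{thm:ext}
Let $L$ be an $S$-adjoint divisor. Assume also that
$$L=k(K_X+S+B+A),$$
where $k$ is a positive integer, $A$ is a nef $\Q$-divisor, and $B$ is a $\Q$-divisor avoiding $S$, with coefficients in $[0,1)$ and pairwise disjoint components, such that $S+B$ has snc support. Let $G\in|L|$ avoid $S$. Then every $\Sigma\in|L_{|S}|$ with $\Sigma\geq G_{|S}\wedge kB_{|S}$ lifts.
\end{thm}
\begin{proof}
{\em Step 1.\/}
Set $D=L/k$ and $Z=\Sigma/k$. We first approximate $jD$ and $jZ$ by integral divisors.

Let $T$ be the sum of the prime divisors $P\subset S$ with $\mult_PZ<\mult_PB_{|S}$. It is smooth, because the support of $B_{|S}$ is smooth. By the hypothesis on $\Sigma$, the $\Q$-divisor
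$$W=\big(\tfrac1kG_{|S}-Z\big)^+$$
has no component in common with $T$. Let $\Phi$ be obtained from $B_{|S}$ by deleting the components of $T$, so that $\Phi\leq Z$.

Fix a positive multiple $p$ of $k$ such that $pA$ and $pB$ are integral. For a divisor $H$ on $X$ and $j\in\N$, set
\begin{align*}
L_j&=j(K_X+S)+\lceil jB\rceil+\lfloor j/p\rfloor pA+H,\\
C_j&=\lceil(j+1)B\rceil-\lceil jB\rceil,\\
Z_j&=\lceil j\Phi\rceil+\lceil j(Z-\Phi)\rceil.
\end{align*}
The divisor $C_{j|S}$ is reduced, and outside $T$ it equals $\lceil(j+1)\Phi\rceil-\lceil j\Phi\rceil$. Also $jZ\leq Z_{j+1}$. Therefore
\begin{equation}\label{eq:ineq}
Z_j+C_{j|S}\leq Z_{j+1}+T\qquad\text{and}\qquad\tfrac jkG_{|S}\leq Z_{j+1}+jW.
\end{equation}
The $\Q$-divisors $L_j-jD$ and $C_j$, and the linear equivalence class of $L_{j|S}-Z_j$, depend only on $j$ modulo $p$. Hence we can fix $H$ so ample that $H^1(X,H-S)=0$ and, for all $j$,
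\begin{equation}\label{eq:H}
|L_{j|S}-Z_j|\text{ is basepoint free}\qquad\text{and}\qquad L_j+C_j-jD\text{ is ample}.
\end{equation}

\step2
We show by induction on $j$ that $Z_j+M$ lifts for every $M\in|L_{j|S}-Z_j|$. For $j=0$ this follows from $H^1(X,H-S)=0$. Assume that it holds for $j$.

Since $T$ is smooth, the only divisors on a log resolution of $(S,T+W)$ with discrepancy at most $-1$ for $(S,T)$ are the components of $T$, and these do not occur in $W$. So $(S,(1-\delta)T+\delta jW)$ is klt for a small rational $\delta\in(0,1)$. Let $M\in|L_{j|S}-Z_j|$ be general. By \eqref{eq:H}, the boundary
$$\Omega=(1-\delta)(T+M)+\delta jW$$
is klt as well. By induction there is $U\in|L_j|$ with $U_{|S}=Z_j+M$. Set
$$\Gamma=(1-\delta)(U+C_j)+\delta\tfrac jkG.$$
Then \eqref{eq:ineq} gives $\Gamma_{|S}\leq Z_{j+1}+\Omega$. Moreover $L_{j+1}=K_X+S+L_j+C_j+A'$, where $A'$ is $0$ or $pA$, so
$$L_{j+1}-(K_X+S+\Gamma)\equiv\delta(L_j+C_j-jD)+A'$$
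is ample by \eqref{eq:H}. By Lemma \ref{lem:basic}, $Z_{j+1}+M'$ lifts for every $M'\in|L_{j+1|S}-Z_{j+1}|$.

\step3
Fix $M\in|H_{|S}|$. If $j$ is a positive multiple of $p$, then $L_j=jD+H$ and $Z_j=jZ$. By Step 2 there is $U\in|jD+H|$ with $U_{|S}=jZ+M$. The $\Q$-divisor $\frac kjU$ has class $[L]+\frac kj[H]$, and its restriction to $S$ is $\Sigma+\frac kjM$. For $j\gg0$, Lemma \ref{lem:near}, applied to the single divisor $L$ and to $M$ in place of $W$, shows that $\Sigma$ lifts.
\end{proof}

We come to the main result of this section.

\begin{thm}\label{thm:AB}
Theorem A$_{n-1}$ implies Theorem B$_n$.
\end{thm}
\begin{proof}
{\em Step 1.\/}
We first make the components of the boundary disjoint. Since ampleness is open, we may assume that $k_i$, $B_i$ and $A_i$ are rational, and that $B_i\leq(1-\frac1e)F$ for some positive integer $e$.

There is a composite of blowups $f\colon Y\to X$ such that, if
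$$K_Y+\Gamma=f^*\big(K_X+(1-\tfrac1e)F\big),$$
then the components of $\Gamma^+$ are disjoint, cf.\ \cite[Proposition 2.36]{KM98}. Indeed, start with $Y=X$. Among the intersecting pairs of components of $\Gamma^+$, choose one whose coefficients $b,b'$ have the largest sum, and blow up the intersection. This separates the pair, and the new components have coefficient $b+b'-1$. As all coefficients are less than $1$, every new intersecting pair has sum less than $b+b'$. The sums lie in $\frac1e\N$, so the process stops. All centres are transversal to $S$. Thus $S'=f^*S$ is the strict transform of $S$, and $S'+f^*F$ has snc support.

Write $K_Y+\Gamma_i=f^*(K_X+B_i)$. Then $\Gamma_i\leq\Gamma$, the $\Q$-divisor $\Gamma_i^-$ is exceptional, and
$$f^*D_i+k_i\Gamma_i^-=k_i(K_Y+S'+\Gamma_i^++f^*A_i).$$
Choose a small exceptional $\Q$-divisor $E\geq0$ such that all $f^*A_i-E$ are ample. By Remark \ref{rem:replace} we may pass to $Y$ and to multiples. After renaming, $D_i=k_i(K_X+S+B_i+A_i)$, where:
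\begin{enumerate}
\item[(a)] $k_i$ and $k_iB_i$ are integral, and $A_i$ is nef;
\item[(b)] $B_i$ has coefficients in $[0,1)$ and is supported on a divisor $F$ with disjoint components, such that $S+F$ is reduced and snc;
\item[(c)] there is a $\Q$-divisor $E\geq0$ avoiding $S$ such that $A_i-E$ is ample and the pair $(S,(B_i+E)_{|S})$ is klt for all $i$.
\end{enumerate}
By (c) the $D_i$ are $S$-adjoint. Set $B(v)=\sum v_ik_iB_i$. For $0\neq v\in\N^\ell$, Theorem \ref{thm:ext} applies to $L=D(v)$, with $k=\sum v_ik_i$ and $kB=B(v)$.

\step2
We show that the restricted algebra is spanned by monomials in finitely many sections on $S$.

Consider the finitely many pairs $(i,\Phi)$, where $\Phi$ is a divisor on $S$ with $0\leq\Phi\leq k_iB_{i|S}$. By (c), each divisor
$$D_{i|S}-\Phi\equiv k_i\big(K_S+(B_i+E)_{|S}-\tfrac1{k_i}\Phi+(A_i-E)_{|S}\big)$$
is adjoint. By Theorem A$_{n-1}$, the multigraded ring $\widetilde R$ of all these divisors is finitely generated. Its graded pieces have the form
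\begin{equation}\label{eq:piece}
H^0\big(S,D(v)_{|S}-\Phi\big)\subset H^0\big(S,D(v)_{|S}\big),\qquad v\in\N^\ell,\quad0\leq\Phi\leq B(v)_{|S}.
\end{equation}
Every such space occurs, since an integral $\Phi$ can be distributed among the summands $k_iB_{i|S}$ of $B(v)_{|S}$. The inclusions \eqref{eq:piece} define a ring homomorphism $\widetilde R\to\bigoplus_vH^0(S,D(v)_{|S})$. Choose non-zero homogeneous generators of $\widetilde R$ of non-zero degrees, and let $g_1,\dots,g_r$ be their images. Then each subspace \eqref{eq:piece} is spanned by monomials $g^a=g_1^{a_1}\cdots g_r^{a_r}$.

Let $v\neq0$, and let $s\in H^0(S,D(v)_{|S})$ be a non-zero section which lifts. Its divisor is $G_{|S}$ for some $G\in|D(v)|$. Then $s$ lies in the subspace \eqref{eq:piece} with $\Phi=G_{|S}\wedge B(v)_{|S}$, and this whole subspace lifts by Theorem \ref{thm:ext}. Hence $\res_SR(X;D_1,\dots,D_\ell)$ is spanned by those monomials $g^a$ which lift.

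\step3
It remains to factor these monomials. Let $w_j\in\N^\ell\setminus\{0\}$ be the degree of $g_j$, and let $\Sigma_j\in|D(w_j)_{|S}|$ be its divisor. Let $\varepsilon$ be given by Lemma \ref{lem:near} for $D_1,\dots,D_\ell$ and $W=\sum\Sigma_j$. Fix a positive integer $q$ with
$$q\varepsilon\geq1+\sum\big\|[D(w_j)]\big\|.$$
Suppose that $g^a$ lifts, say $\sum a_j\Sigma_j=U_{|S}$ with $U\in|\sum a_jD(w_j)|$, and that $\|a\|>q^r$. Take $b$, $c$ and $t$ as in Lemma \ref{lem:split}. Since $|b_j-ta_j|<1/q$ for all $j$, we have
$$\Big\|\sum b_j[D(w_j)]-[tU]\Big\|\leq\varepsilon\qquad\text{and}\qquad tU_{|S}\leq\sum b_j\Sigma_j+\varepsilon W.$$
So $g^b$ lifts by Lemma \ref{lem:near}. The same argument with $(1-t)U$ shows that $g^c$ lifts. As $g^a=g^bg^c$, induction on $\sum a_j$ shows that the restricted algebra is generated by the finitely many monomials $g^a$ which lift and have $\|a\|\leq q^r$.
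\end{proof}

\section{Base loci}\label{sec:base}

For a prime divisor $S$ on a smooth variety $Y$, let $\mcal M_S\subset N^1(Y)$ be the closure of the set of classes of effective $\Q$-divisors avoiding $S$. It is a closed convex cone.

\begin{rem}\label{rem:limit}
Let $F$ be a reduced divisor on $Y$, and let $G_m\geq0$ be $\Q$-divisors whose classes converge to $\xi$. The degrees of the $G_m$ with respect to an ample divisor are bounded, hence so are their coefficients. Along a subsequence, the part of $G_m$ supported on $F$ therefore converges to an $\R$-divisor $N\geq0$. Then $\xi-[N]\in\mcal M_S$ for every component $S$ of $F$.
\end{rem}

\begin{pro}\label{pro:base}
Assume Theorem B$_n$. Let $Y$ be smooth of dimension $n$, and let $S+F$ be a reduced snc divisor with $S$ prime. Let $D=K_Y+S+B+A$, where $B$ and $A$ are $\R$-divisors, $0\leq B\leq F$ and $A$ is ample. Then there are a neighbourhood $\mcal U$ of $[D]$ and a cone $\mcal Q$, spanned by the classes of finitely many effective divisors, such that $\mcal U\cap\mcal M_S\subset\mcal Q$.
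\end{pro}
\begin{proof}
Let $\mcal U$ be the interior of a small rational polytope around $[D]$, and let $D_1,\dots,D_\ell$ be divisors representing positive multiples of its vertices. Since ampleness is open, Theorem B$_n$ applies to them. Let $w_1,\dots,w_r$ be the degrees of non-zero homogeneous generators of $\res_SR(Y;D_1,\dots,D_\ell)$. Then $|D(w_j)|\neq\emptyset$ for all $j$, and the closed cone $\mcal Q=\sum\R_+[D(w_j)]$ contains $[D(v)]$ whenever $v\in\N^\ell$ and $S\not\subset\Bs|D(v)|$.

Let $\xi\in\mcal U\cap\mcal M_S$. There are arbitrarily small ample classes $\alpha$ such that $\xi+\alpha$ is a rational point of $\mcal U$, and then $\xi+\alpha=[D(v)]$ for some $v\in\Q_+^\ell$. Choose a $\Q$-divisor $G\geq0$ avoiding $S$, with class so close to $\xi$ that $D(v)-G$ is ample. Then $S\not\subset\Bs|D(mv)|$ for sufficiently divisible $m$, so $\xi+\alpha\in\mcal Q$. Letting $\alpha\to0$ gives $\xi\in\mcal Q$.
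\end{proof}

\section{Non-vanishing and the pseudo-effective cone}\label{sec:psef}

The aim of this section is the following implication.

\begin{thm}\label{thm:BC}
Theorem B$_n$ implies Theorem C$_n$.
\end{thm}

Throughout, $X$ is smooth of dimension $n\geq1$. We start with two known lemmas. The first is Shokurov's Euler characteristic argument, as used in \cite{Pau12} and \cite[\S9]{Laz09}.

\begin{lem}\label{lem:euler}
If an adjoint $\Q$-divisor $D$ is numerically equivalent to a $\Q$-divisor $G\geq0$, then $|mD|\neq\emptyset$ for some positive integer $m$.
\end{lem}
\begin{proof}
After rescaling, $D=K_X+\Delta+A$ with $\Delta$ and $A$ rational. Choose $m\geq1$ such that $mD$ and $mG$ are integral. On a log resolution $f\colon Y\to X$ of $(X,\Delta+G)$, write
$$K_Y+\Gamma=f^*\big(K_X+\Delta+(m-1)G\big).$$
Both $L=mf^*D-\lfloor\Gamma\rfloor$ and $L'=mf^*G-\lfloor\Gamma\rfloor$ are numerically equivalent to $K_Y+\{\Gamma\}+f^*A$. By Theorem \ref{thm:kv} and Riemann--Roch,
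$$h^0(Y,L)=\chi(Y,L)=\chi(Y,L')=h^0(Y,L').$$
As $(X,\Delta)$ is klt, the coefficients of $\Gamma-mf^*G$ are less than $1$, so $L'\geq0$. Thus $|L|\neq\emptyset$, and the lemma follows since $f_*L\leq mD$.
\end{proof}

\begin{lem}\label{lem:singular}
Let $D$ be a pseudo-effective $\R$-divisor with $D\not\equiv N_\sigma([D])$, let $A$ be an ample $\R$-divisor, and let $x\in X$. Then there are $t>0$ and an $\R$-divisor $G\geq0$ with $G\equiv tD+A$ and $\mult_xG>n$.
\end{lem}
\begin{proof}
Set $P=D-N_\sigma([D])$, and fix an ample $\Q$-divisor $H$ such that $A-H$ is ample. A non-zero pseudo-effective class has positive degree, so $tP\cdot H^{n-1}>n^n$ for some $t>0$. By Theorem \ref{thm:nak}(1), there is a mobile $\Q$-divisor $M$ with class so close to $[tP]$ that $M\cdot H^{n-1}>n^n$ and $A'=tP-M+A-H$ is ample.

Resolving the base locus of a multiple of $M$ gives a birational morphism $g$ with $g^*M\sim_\Q M'+E$, where $M'$ is nef and $E\geq0$ is exceptional. Then
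$$\vol(M+H)\geq(M'+g^*H)^n\geq M'\cdot(g^*H)^{n-1}=M\cdot H^{n-1}>n^n.$$
Vanishing to order greater than $mn$ at $x$ imposes at most $n^nm^n/n!+O(m^{n-1})$ linear conditions on sections of $m(M+H)$. So there is an effective $G'\sim_\Q M+H$ with $\mult_xG'>n$. Take $G=G'+tN_\sigma([D])+A''$, where $0\leq A''\equiv A'$.
\end{proof}

\begin{pro}\label{pro:local}
Assume Theorem B$_n$, and let $D$ be a pseudo-effective adjoint $\R$-divisor on $X$. Then:
\begin{enumerate}
\item $D$ is numerically equivalent to an effective $\R$-divisor;
\item if $\xi$ is a pseudo-effective class sufficiently close to $[D]$, then $2\xi-[D]$ is pseudo-effective.
\end{enumerate}
\end{pro}
\begin{proof}
{\em Step 1.\/}
Suppose that $D\equiv N_\sigma([D])$. Then (1) is clear. If $\xi$ is pseudo-effective and close to $[D]$, then $2N_\sigma(\xi)\geq N_\sigma([D])$ by Theorem \ref{thm:nak}(2). Since $\xi-[N_\sigma(\xi)]$ is pseudo-effective, (2) follows.

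\step2
From now on $D\not\equiv N_\sigma([D])$. After rescaling, $D=K_X+\Delta+A$ with $(X,\Delta)$ klt and $A$ ample. In this step we create a log canonical centre, in the manner of \cite[\S6]{BCHM}.

Choose $\Q$-divisors $G_m\geq0$ with $[G_m]\to[D]$. As $\C$ is uncountable, some point $x\in X$ lies on none of them. By Lemma \ref{lem:singular} there is an effective $G\equiv tD+\frac12A$ with $t>0$ and $\mult_xG>n$. Let $f\colon Y\to X$ be a log resolution of $(X,\Delta+G)$ which factors through the blowup of $x$. Let $F$ be the reduced snc divisor supported on $\Exc f\cup\Supp f^*(\Delta+G)$, and let $F_0$ be the component given by the blowup of $x$ (if $n=1$, then $F_0=x$).

Remark \ref{rem:limit}, applied to $f^*G_m$, gives an $\R$-divisor $N\geq0$ supported on $F$ and avoiding $F_0$, such that
\begin{equation}\label{eq:N}
[f^*D-N]\in\mcal M_S\quad\text{for every component $S$ of $F$}.
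\end{equation}
Choose a small exceptional $\Q$-divisor $E\geq0$ such that $\frac12f^*A-E$ is ample. For $\lambda\in[0,1]$, define an $\R$-divisor $\Gamma_\lambda$ supported on $F$ by
$$K_Y+\Gamma_\lambda=f^*(K_X+\Delta+\lambda G)+E-(1+\lambda t)N.$$
All coefficients of $\Gamma_0$ are less than $1$, since $(X,\Delta)$ is klt and $E$ is small. On the other hand,
$$\mult_{F_0}\Gamma_1\geq\mult_xG-(n-1)>1.$$
So we can fix $\lambda$ such that the largest coefficient of $\Gamma_\lambda$ is $1$. Let $S$ be a component with this coefficient, and set $c=1+\lambda t$ and
$$A'=(1-\tfrac\lambda2)f^*A-E,\qquad D'=K_Y+\Gamma_\lambda^++A'.$$
Then $A'$ is ample, so Proposition \ref{pro:base} applies to $D'$ and $S$. Let $\mcal U'$ and $\mcal Q'$ be the resulting neighbourhood and cone. By construction,
$$D'\equiv c(f^*D-N)+\Gamma_\lambda^-.$$
Since $\Gamma_\lambda^-$ avoids $S$, \eqref{eq:N} gives $[D']\in\mcal M_S$. Since $f_*\Gamma_\lambda\geq-cf_*N$, the $\R$-divisor $N'=f_*(cN-\Gamma_\lambda^-)$ is effective, and
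\begin{equation}\label{eq:push}
cD\equiv f_*D'+N'.
\end{equation}

\step3
The cone
$$\mcal Q=f_*\mcal Q'+\R_+[N']+\R_+[f_*S]\subset N^1(X)$$
is spanned by the classes of finitely many effective $\R$-divisors. Let $\xi\in N^1(X)$ be any pseudo-effective class. By Remark \ref{rem:limit} there is $s\geq0$ with $f^*\xi-s[S]\in\mcal M_S$. As $\mcal M_S$ is a convex cone, for small $\varepsilon>0$ we have
$$[D']+\varepsilon\big(f^*\xi-s[S]\big)\in\mcal U'\cap\mcal M_S\subset\mcal Q'.$$
Pushing forward and using \eqref{eq:push}, we obtain
\begin{equation}\label{eq:tangent}
c[D]+\varepsilon\xi\in\mcal Q\quad\text{for some $\varepsilon>0$ depending on $\xi$}.
\end{equation}
The case $\xi=0$ gives $[D]\in\mcal Q$, which proves (1).

Write $\mcal Q=\bigcap\{\varphi_i\geq0\}$ for finitely many linear forms $\varphi_i$. If $\varphi_i([D])=0$, then \eqref{eq:tangent} gives $\varphi_i(2\xi-[D])=2\varphi_i(\xi)\geq0$ for every pseudo-effective $\xi$. If $\varphi_i([D])>0$, then $\varphi_i(2\xi-[D])>0$ for every $\xi$ close to $[D]$. So $2\xi-[D]\in\mcal Q$ for every pseudo-effective $\xi$ close to $[D]$, which proves (2).
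\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BC}]
The set $\mcal P=\{v\in\mcal E:\sum v_i=1\}$ is compact and convex. Fix $v\in\mcal P$. If $w\in\mcal P$ is close to $v$, then $2w-v\in\R_+^\ell$, and so $2w-v\in\mcal P$ by Proposition \ref{pro:local}(2) for $D(v)$. As $w$ is the midpoint of $v$ and $2w-v$, it is not an extreme point of $\mcal P$ unless $w=v$. By compactness, $\mcal P$ has finitely many extreme points, and it is their convex hull.

By Proposition \ref{pro:local}(1) at these points, there are finitely many prime divisors $P_j$ such that $[D(v)]\in\sum\R_+[P_j]$ for all $v\in\mcal P$. Hence
$$\mcal E=\Big\{v\in\R_+^\ell:[D(v)]\in\sum\R_+[P_j]\Big\},$$
and this cone is spanned by finitely many non-zero rational vectors $v$. For each of them $[D(v)]\in\sum\Q_+[P_j]$. By Lemma \ref{lem:euler}, some multiple $mv\in\N^\ell$ with $m>0$ has $|D(mv)|\neq\emptyset$.
\end{proof}

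\section{Finite generation}\label{sec:fg}

The last implication is Lazi\'c's argument \cite[\S10]{Laz09}; see also \cite{Cor11} and \cite[\S6]{CL12}.

\begin{thm}\label{thm:BCA}
Theorems B$_n$ and C$_n$ imply Theorem A$_n$.
\end{thm}
\begin{proof}
{\em Step 1.\/}
If $\mcal E=\{0\}$, the ring is $\C$. Otherwise, by Lemma \ref{lem:veronese}(2), we may replace the $D_i$ by the divisors $D(v)$, where $v$ runs over the non-zero generators of $\mcal E$ given by Theorem C$_n$. So we may assume that $D_i\geq0$ for all $i$.

By Lemma \ref{lem:resolve} and Remark \ref{rem:replace}, we may assume further that $D_i=k_i(K_X+B_i+A_i)$ with $k_i$, $B_i$ and $A_i$ rational, where $A_i$ is ample, $B_i$ has coefficients in $[0,1)$, and all $D_i$ and $B_i$ are supported on a reduced snc divisor $F=F_1+\dots+F_p$.

\step2
We enlarge the cone spanned by the $D_i$, and cover it by cones to which Theorem B applies. We work in $V=\bigoplus\R F_j$. Let $\mcal P\subset V$ be the convex hull of the points
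$$D_i/k_i+F-B_i=K_X+F+A_i.$$
Every $Q\in\mcal P$ has all $p$ coefficients positive, and $Q-K_X-F$ is ample. Define rational polytopes
\begin{align*}
\mcal B&=\{Q-E:Q\in\mcal P,\ 0\leq E\leq F,\ E\leq Q\},\\
\mcal B_j&=\{Q-E:Q\in\mcal P,\ 0\leq E\leq F-F_j,\ E\leq Q\}\subset\mcal B.
\end{align*}
Let $\Lambda$ and $\Lambda_j$ be the monoids of integral divisors in $\R_+\mcal B$ and $\R_+\mcal B_j$, and let $\Lambda_0$ be the finite set of integral divisors in $[0,1]\cdot\mcal B$. Note that $D_i\in\Lambda$ for all $i$.

We claim that for every $G\in\Lambda\setminus\Lambda_0$ there is $j\geq1$ such that
\begin{equation}\label{eq:descent}
G\in\Lambda_j\qquad\text{and}\qquad G-F_j\in\Lambda.
\end{equation}
Write $G=k(Q-E)$ as in the definition of $\mcal B$. Keep $Q$ fixed and decrease $k$ until some coefficient of $E=Q-G/k$, say that of $F_j$, is zero. This is possible since $G\geq0$ and $G\neq0$, and it does not increase any coefficient of $E$. Thus $G\in\Lambda_j$. Also $k>1$, since $G\notin\Lambda_0$, so $E+F_j/k\leq F$. Finally, the integer $\mult_{F_j}G=k\mult_{F_j}Q$ is positive, so $G-F_j=k(Q-E-F_j/k)$ is effective. This proves \eqref{eq:descent}.

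\step3
Fix $j\geq1$. By Gordan's lemma, $\Lambda_j$ has finitely many non-zero generators. Each of them has the form
$$k(Q-E)=k\big(K_X+F_j+(F-F_j-E)+(Q-K_X-F)\big),$$
so Theorem B$_n$ applies to them with $S=F_j$. The image of $\bigoplus_{G\in\Lambda_j}H^0(X,G)$ under restriction to $F_j$ is a quotient of their restricted algebra, hence is finitely generated. Choose finitely many homogeneous sections on $X$ whose restrictions generate it.

Let $R\subset R(X;F_1,\dots,F_p)$ be the graded subalgebra generated by these sections for all $j$, by sections $\sigma_j\in H^0(X,F_j)$ with divisor $F_j$, and by the spaces $H^0(X,G)$ for $G\in\Lambda_0$. It is finitely generated. We show that $R_G=H^0(X,G)$ for all $G\in\Lambda$, by induction on the sum of the coefficients of $G$.

This is clear for $G\in\Lambda_0$. Otherwise take $j$ as in \eqref{eq:descent}, and let $s\in H^0(X,G)$. Some $s'\in R_G$ has the same restriction to $F_j$ as $s$. Then $s-s'=\sigma_js''$ with $s''\in H^0(X,G-F_j)$. By induction $s''\in R$, so $s\in R$.

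Since $D(v)\in\Lambda$ for all $v\in\N^\ell$, the ring $R(X;D_1,\dots,D_\ell)=\bigoplus_vR_{D(v)}$ is finitely generated by Lemma \ref{lem:veronese}(1).
\end{proof}

By Theorems \ref{thm:AB}, \ref{thm:BC} and \ref{thm:BCA}, Theorems A, B and C hold in every dimension.

\begin{proof}[Proof of Theorem \ref{thm:adj}]
Apply Lemma \ref{lem:resolve} to each $D_i$ on a common log resolution of the pairs $(X,\Delta_i)$. By Remark \ref{rem:replace}, the result follows from Theorem A.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:can}]
If $\kappa(X,K_X+\Delta)=-\infty$, the ring is $\C$. Otherwise, by Theorem \ref{thm:fm} and Lemma \ref{lem:veronese}, we may assume that $K_X+\Delta$ is big. Kodaira's lemma gives $K_X+\Delta=A+E$ with $\Q$-Cartier $\Q$-divisors $A$ ample and $E\geq0$. For a small rational $\varepsilon>0$ the pair $(X,\Delta+\varepsilon E)$ is klt, and
$$(1+\varepsilon)(K_X+\Delta)=K_X+(\Delta+\varepsilon E)+\varepsilon A.$$
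By Theorem \ref{thm:adj}, some truncation of $R(X,K_X+\Delta)$ is finitely generated, and Lemma \ref{lem:veronese}(2) completes the proof.
\end{proof}

\appendix

\section{History and comparison}

Much of the proof is inherited. Restricting to a boundary divisor, and playing a vanishing theorem against Diophantine approximation, are ideas from Shokurov's work on flips \cite{Sho03}. Lemma \ref{lem:near} is a uniform variant of his saturation condition. The use of rings of higher rank is due to Lazi\'c \cite{Laz09}, who credits the initial insight to Corti, and \S\ref{sec:fg} is his construction. Theorem \ref{thm:ext} is a form of the theorem of \cite{HM10}. Its proof descends from \cite{Siu98,CL12}, and its last step from \cite{Tak06}. The two cases in Proposition \ref{pro:local}, and the construction of a log canonical centre in the second, come from \cite[\S6]{BCHM}; see also \cite{Pau12}. Proving polyhedrality by showing that extreme points do not accumulate is the strategy of \cite[\S9]{Laz09} and \cite[\S5]{CL12}. The closest relative of Lemma \ref{lem:split} that we know in this subject is the characterisation of rational polytopes by approximation in \cite[\S3]{CL12b}.

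Two arguments are, to our knowledge, new. The first is the factorisation of monomials in Steps 2 and 3 of the proof of Theorem \ref{thm:AB}. Earlier proofs approximate the coefficients of an asymptotic fixed divisor, which are not known in advance to be rational. Here we approximate the exponents of a single section which is already known to lift. The second is Step 3 of the proof of Proposition \ref{pro:local}, which reads off the local shape of the pseudo-effective cone from the degrees of the generators of one restricted algebra. No uniformity of $\varepsilon$ in \eqref{eq:tangent} is required.

As a result, the following parts of \cite{Laz09} and \cite{CL12} are no longer needed:
\begin{enumerate}
\item the sharp extension theorem, with an ample perturbation in its hypothesis \cite[Theorem 3.4]{CL12};
\item restricted asymptotic fixed parts, their rationality and their piecewise linearity (\cite[\S\S4, 7]{Laz09}, \cite[\S\S4, 6]{CL12});
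\item the separate proof that the boundaries for which $S$ is not in the stable base locus form a rational polytope (\cite[\S8]{Laz09}, \cite[\S4]{CL12});
\item the approximation of a real point by rational points which surround it (\cite[Lemma 3.7.7]{BCHM}, \cite[\S6]{Laz09});
\item Nakayama's theorem on the growth of sections \cite[Theorem V.1.11]{Nak04}, and the study of $\sigma$-decompositions along sequences of extremal rays (\cite[\S9]{Laz09}, \cite[\S5]{CL12}).
\end{enumerate}
Like \cite{CL12}, the proof uses neither the Minimal Model Program nor asymptotic multiplier ideals. For the passage from finite generation back to the theorems of Mori theory, see \cite{CoL13}.

\end{document}
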